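\documentclass{amsart}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\rev}{rev}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\step}[1]{\medskip\noindent\textsf{#1}}

\begin{document}

\title{The Kinnil theorem for all but finitely many bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime numbers, reversed radix representation, sums of two squares, level of distribution.}
\subjclass{Primary: 11A63; Secondary: 11N05, 11N36.}

\begin{abstract}
We prove a digital analogue of Linnik's theorem on primes of the form $a^2+b^2+1$:
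for all but finitely many bases, there are infinitely many primes whose digital reverse
is a sum of two coprime squares. The problem calls for moduli of nearly square-root size,
far beyond the known level of distribution of reversed primes. We reach such moduli
by showing that sieve weights attached to different bases are almost orthogonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\ge2$ be an integer. For $n=\sum_{0\le i<L}n_ig^i$ with digits $n_i\in\{0,\dots,g-1\}$, put
\[
\rev_{g,L}(n)\coloneqq\sum_{0\le i<L}n_ig^{L-1-i}.
\]
If $n_{L-1}\ne0$, this is the \textsl{digital reverse} of $n$, written $\rev_g(n)$.
It is conjectured that $\rev_g(p)$ is prime for infinitely many primes $p$.
As with the twin prime conjecture, this leads one to ask which multiplicative properties
can be imposed on $\rev_g(p)$, and the answer depends on the distribution of these numbers
in arithmetic progressions.

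Bhowmik and Suzuki \cite{BS1} proved analogues of the theorems of Dirichlet and of Siegel--Walfisz
for reversed primes in large bases. Chourasiya and Johnston \cite{CJ} enlarged the range of bases
and counted square-free reverses. The restriction on the base was removed by Bhowmik and Suzuki \cite{BS2}
and independently by Dartyge, Rivat and Swaenepoel \cite{DRS}; see Harm and Johnston \cite{HJ}
for additive applications. The paper \cite{DRS} also contains a Bombieri--Vinogradov theorem.
It gives infinitely many primes whose reverse has at most $\Omega_g$ prime factors,
where $\Omega_2=228$, $\Omega_{10}=1378$ and $\Omega_g\ll g^2$.
The exponent of distribution obtained there is about $1/\Omega_g$.

Linnik \cite{Linnik}, after conditional work of Hooley \cite{Hooley}, showed that $p-1$
is infinitely often a sum of two squares, and Iwaniec \cite{Iw1} found a proof by the half-dimensional sieve.
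Here one has to exclude prime factors as large as $\sqrt p$, so a small exponent of distribution
gives nothing. We prove the corresponding theorem for the digital reverse,
and name it according to the custom of \cite{BS1,BS2}.

\begin{theorem}[Kinnil's theorem]\label{thm:Kinnil}
For all but finitely many bases $g$, there are infinitely many primes $p$ such that
\[
\rev_g(p)=a^2+b^2\quad\text{with coprime integers $a,b$.}
\]
\end{theorem}

The result has a quantitative form, valid in several bases at once.
Let $\mathscr S$ be the set of positive integers all of whose prime factors are $\equiv1\md4$.
Each of them is a sum of two coprime squares.

\begin{theorem}\label{thm:simultaneous}
For every $m\in\mathbb N$, there is $C=C(m)$ with the following property.
Every infinite set of bases has a subset $\mathscr G$ of $m$ elements such that
\[
\#\{p\le x\mid \rev_g(p)\in\mathscr S\text{ for all }g\in\mathscr G\}\ge\frac{x}{(\log x)^{C}}
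\]
for arbitrarily large $x$.
\end{theorem}

Theorem~\ref{thm:Kinnil} follows, since otherwise we could apply the case $m=1$ to the set of exceptional bases.
The same method gives equidistribution up to the square-root barrier.
Let $\pi_L$ be the number of primes in $[g^{L-1},g^L)$, and let $\overleftarrow{\pi}\!_L(a,d)$
be the number of them with $\rev_g(p)\equiv a\md d$.

\begin{theorem}\label{thm:level}
Let $0<\eps\le\frac1{100}$. For all but finitely many bases $g$, there are infinitely many $L$ with
\begin{equation}\label{eq:level}
\sum_{\substack{d\le g^{(1/2-\eps)L}\\ p\mid d\,\Rightarrow\,p\ge g^{\eps L}}}
\max_{a}\Bigl|\overleftarrow{\pi}\!_L(a,d)-\frac{\pi_L}{d}\Bigr|\le\eps\,\pi_L.
\end{equation}
\end{theorem}

\begin{remark*}
The proofs give no bound for the largest exceptional base, so they do not decide the case $g=10$.
For $m=1$ the expected exponent in Theorem~\ref{thm:simultaneous} is $3/2$, and ours is larger.
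The conjecture on reversible primes remains open.
\end{remark*}

The arguments of \cite{BS2,DRS} estimate exponential sums over primes by the method of Mauduit and Rivat \cite{MR}.
We need such sums only for small moduli. For large moduli we work with all integers $n\le x$,
but in many bases $g_1,\dots,g_k$. We show that the conditions $d_j\mid\rev_{g_j}(n)$ are nearly independent
on average as long as $d_1\cdots d_k\le x^{1-\eps}$ (Theorem~\ref{thm:joint}).
Hence sieve weights of level slightly below $x^{1/2}$ belonging to two different bases are almost orthogonal.
By Bessel's inequality, taken with respect to an upper bound sieve, the primes can correlate with only a few of them.
This use of many conditions, of which a few must hold, is in the spirit of the Maynard--Tao method \cite{May1}.

The difficulty in proving independence is that the Fourier transform of the reverse
loses more in $L^1$ than it gains in $L^\infty$. We majorize a power of this transform, with exponent just below $1$,
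by the transform of a probability measure. The sum over moduli then becomes a divisor function,
so nothing is lost in the smallest base. (The divisor bound plays a similar part in the work
of Eberhard and Varj\'u \cite{EV} on random walks.) The losses in the other bases are absorbed
by letting $g_1,\dots,g_k$ grow rapidly.

Section~\ref{sec:single} treats exponential sums in one base, and Section~\ref{sec:several} combines several bases.
The Type I and Type II sums are estimated in Section~\ref{sec:types},
and they lead to Theorem~\ref{thm:joint} in Section~\ref{sec:joint}.
After preparing sieve weights in Section~\ref{sec:sieve},
we prove Theorems~\ref{thm:level} and~\ref{thm:simultaneous} in Section~\ref{sec:application}.

\section{Notation}

Throughout, $p$ is a prime and $0<\eps\le\frac1{100}$. We write $\tau$ for the divisor function,
$\varphi$ for Euler's function, $e(t)$ for $\exp(2\pi it)$ and $\|t\|$ for the distance from $t$ to $\Z$.
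The denominator of $\beta\in\mathbb Q/\Z$ is $d(\beta)$, and
\[
\mathscr F_g\coloneqq\{\beta\in\mathbb Q/\Z\mid (d(\beta),g(g^2-1))=1\}.
\]
If $f$ has finite support in $\Z$, then $\widehat f(\alpha)\coloneqq\sum_nf(n)e(-\alpha n)$.
If $u$ is periodic on $\Z$, we write $u(y)=\sum_{\beta}c_u(\beta)e(\beta y)$, and $\E u\coloneqq c_u(0)$ is its mean value.

For $h\in\mathbb N$, the normalized Fej\'er kernel
\[
K_h(t)\coloneqq\frac1h\sum_{|a|<h}\Bigl(1-\frac{|a|}h\Bigr)e(at)=\Bigl(\frac{\sin\pi ht}{h\sin\pi t}\Bigr)^2
\]
satisfies
\begin{equation}\label{eq:Fejer}
K_h(t)\ge\max(4/\pi^2,\,1-4h^2\|t\|^2)\quad\text{for }\|t\|\le1/(2h).
\end{equation}
For $Y\ge2$, let $\Delta_Y(n)\coloneqq5\sum_h\max(0,1-|n|/h)$, where $h=1,2,4,\dots$ runs up to $Y$.
This function is even, supported in $[-Y,Y]$, and $0\le\Delta_Y\ll\log Y$.
Applying \eqref{eq:Fejer} to the largest $h\le\min(Y,1/(2\|t\|))$, we get
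\begin{equation}\label{eq:Delta}
\Bigl|\sum_{n\in I}e(nt)\Bigr|\le\widehat{\Delta}_Y(t)
\end{equation}
for every interval $I$ containing at most $Y$ integers.

\section{Exponential sums in one base}\label{sec:single}

In this section we fix $g$, let $L$ be large, and put $G\coloneqq g^L$ and
\[
F(\alpha,\beta)\coloneqq\frac1G\sum_{0\le n<G}e(\beta\rev_{g,L}(n)-\alpha n),\qquad
\psi(t)\coloneqq\Bigl|\frac1g\sum_{0\le a<g}e(at)\Bigr|.
\]

\subsection{Product formula and the \texorpdfstring{$L^\infty$}{sup}-bound}
Summing over each digit separately gives
\begin{equation}\label{eq:product}
|F(\alpha,\beta)|=\prod_{0\le i<L}\psi(t_i),\qquad t_i\coloneqq\beta g^{L-1-i}-\alpha g^i.
\end{equation}

\begin{definition}
Let $0<\eta\le1$. We call $\beta$ \textsl{$\eta$-active} if $\|g^i(g^2-1)\beta\|\ge1/(2g)$
for at least $\eta L$ indices $0\le i\le L-2$.
\end{definition}

The following comparison of consecutive factors is the one used in \cite{BS2}.

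\begin{lemma}\label{lem:sup}
If $\beta$ is $\eta$-active, then $|F(\alpha,\beta)|\le\exp(-\eta L/(4g^5))$ for all $\alpha$.
\end{lemma}
\begin{proof}
We have $\psi(t)\le(|1+e(t)|+g-2)/g\le\exp(-8\|t\|^2/g)$ and
$gt_i-t_{i+1}=g^{L-2-i}(g^2-1)\beta$. Thus $\max(\|t_i\|,\|t_{i+1}\|)\ge1/(4g^2)$
for at least $\eta L$ indices $i$. It remains to note that
$|F|^2\le\prod_{0\le i\le L-2}\psi(t_i)\psi(t_{i+1})$.
\end{proof}

\begin{lemma}\label{lem:inactive}
For every $\zeta>0$, there is $\eta=\eta(g,\eps,\zeta)>0$ such that, for all large $L$,
\[
\sum_\beta d(\beta)^{-1+\eps/2}\le\zeta,
\]
where $\beta$ runs over the non-zero elements of $\mathscr F_g$ with $d(\beta)\le G^{1-\eps}$ that are not $\eta$-active.
\end{lemma}
\begin{proof}
Let $E_n$ be the set of $\gamma\in\mathbb R/\Z$ with $\|g^i\gamma\|\ge1/(2g)$ for at most $4\eta n$ indices $0\le i<n$.
Let $\gamma_i\in[-\frac12,\frac12)$ represent $g^i\gamma$, and put $a_i\coloneqq g\gamma_i-\gamma_{i+1}\in\Z$.
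Then $|a_i|\le(g+1)/2$, we have $a_i=0$ if $|\gamma_i|<1/(2g)$, and
\begin{equation}\label{eq:expansion}
\gamma_0=\sum_{0\le i<n}a_ig^{-i-1}+\gamma_ng^{-n}.
\end{equation}
The number of sequences $(a_i)_{i<n}$ arising from $E_n$ is at most $t^{-4\eta n}(1+(g+1)t)^n$ for any $0<t<1$.
Choosing first $t$ and then $\eta$ small, we find that for every $n\ge1$
the set $E_n$ is covered by at most $g^{\eps n/100}$ arcs of length $g^{-n}$.

Consider the $\beta$ in the sum with $g^{\ell-1}<d(\beta)\le g^\ell$, and put $\gamma\coloneqq(g^2-1)\beta$.
Multiplication by $g$ or by $g^2-1$ permutes the elements of $\mathscr F_g$ with a given denominator,
and fractions with denominators at most $g^\ell$ are $g^{-2\ell}$-spaced.

If $\ell>L/10$, we use $\gamma\in E_{L-1}$. Since $\ell\le(1-\eps)L+1$, the contribution is
\[
\ll_g g^{\eps L/100}(g^{2\ell-L}+1)g^{-(1-\eps/2)\ell}\ll_g g^{\eps L/100}(g^{-\eps L/2}+g^{-L/20}).
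\]
The sum of this over $\ell$ tends to $0$ as $L\to\infty$.

If $\ell\le L/10$, take $n=2\ell$. There are $L-n\ge4L/5$ blocks $\{s,\dots,s+n-1\}$ in $\{0,\dots,L-2\}$.
Each index lies in at most $n$ of them, so at most $L/4$ blocks contain more than $4\eta n$
indices with $\|g^i\gamma\|\ge1/(2g)$. Hence $g^s\gamma\in E_n$ for at least $L/2$ values of $s$.
For a given $s$, this happens for at most $2g^{\eps\ell/50}$ values of $\gamma$,
so there are at most $4g^{\eps\ell/50}$ fractions $\beta$.
There are none if $8\eta\ell<1$, because \eqref{eq:expansion} then confines $E_n$ to within $g^{-2\ell}$ of $0$.
The total contribution is therefore $\ll_g\sum_{\ell\ge1/(8\eta)}g^{-\ell/4}$, which is below $\zeta/2$ for small $\eta$.
\end{proof}

\subsection{A positive majorant}
From now on, every base is at least a large absolute constant $g_0$.

\begin{lemma}\label{lem:nu}
Let $s\coloneqq1/\log g$. There is an even probability distribution $\nu$ on the integers $|a|<g/2$ such that
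\[
\widehat\nu(t)\ge\psi(t)^{1-s}\quad\text{for all $t$},\qquad \max_a\nu(a)\ll\frac{\log g}g,
\]
where the implicit constant is absolute.
\end{lemma}
\begin{proof}
Let $A$ be a large absolute constant and $h_0$ the power of two in $(g/(2A),g/A]$.
For $h=1,2,4,\dots,h_0/2$, put $b_h\coloneqq3(2h/g)^{1-s}\le17h/g$.
These numbers have sum at most $17/A<1$, and we choose $b_{h_0}$ to make the total $1$.
Define $\nu$ by $\widehat\nu=\sum_hb_hK_h$. Then $\nu(a)\le\sum_hb_h/h\ll(\log g)/g$.

We use $\psi(t)\le1/(2g\|t\|)$ and \eqref{eq:Fejer}. If $\|t\|>1/(2h_0)$, there is $h\le h_0/2$ with
$1/(4h)<\|t\|\le1/(2h)$, and then $\widehat\nu(t)\ge4b_h/\pi^2\ge(2h/g)^{1-s}\ge\psi(t)^{1-s}$.
If $\|t\|\le1/(2h_0)$, then
\[
\widehat\nu(t)\ge\max(4/\pi^2,\,1-4A^{-2}g^2\|t\|^2),
\]
and it suffices to show that this is at least $\psi(t)^{1/2}$.
For $\|t\|\ge4/g$, we have $\psi(t)^{1/2}\le8^{-1/2}<4/\pi^2$.
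For $\|t\|<4/g$, the terms with $|a-b|\le g/8$ give
\[
1-\psi(t)^2=\frac2{g^2}\sum_{0\le a,b<g}\sin^2\pi(a-b)t\gg g^2\|t\|^2,
\]
which is enough when $A$ is large.
\end{proof}

Define $\kappa=\kappa(g)\ge0$ by $g^\kappa=g\max\nu$. Thus $\kappa(g)\to0$ as $g\to\infty$.
An integer $n$ has at most one expansion $n=\sum_{0\le i<L}z_ig^i$ with integers $|z_i|<g/2$. If it has one, put
\[
\rho(n)\coloneqq G\prod_{0\le i<L}\nu(z_i),\qquad r(n)\coloneqq\sum_{0\le i<L}z_ig^{L-1-i},
\]
and otherwise put $\rho(n)=r(n)=0$. Then $\rho$ is even, $r$ is odd, and
\begin{equation}\label{eq:rho}
0\le\rho\le G^\kappa,\qquad\sum_n\rho(n)=G,\qquad 0<|r(n)|<G\ \text{ if }n\rho(n)\ne0.
\end{equation}
We write $|F|=|F|^s|F|^{1-s}$ and apply Lemmas~\ref{lem:sup} and~\ref{lem:nu} with \eqref{eq:product}.
For $\eta$-active $\beta$, this gives
\begin{equation}\label{eq:majorant}
G|F(\alpha,\beta)|\le G^{1-\delta}\prod_{0\le i<L}\widehat\nu(t_i)
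=G^{-\delta}\sum_n\rho(n)e(\beta r(n)-\alpha n),\qquad\delta\coloneqq\frac{\eta}{4g^5(\log g)^2}.
\end{equation}
The right-hand side is non-negative for all $\alpha$ and $\beta$, whether or not $\beta$ is active.

\subsection{A hybrid bound}
For the Type II sums we need to know that $\rho$ does not concentrate on the multiples of an integer.
The use of two separate blocks of digits in the proof follows Maynard \cite{May2}.

\begin{lemma}\label{lem:hybrid}
If $\kappa\le\frac1{100}$, $M,N\ge G^{1/6}$ and $MN\ge G/(4g)$, then
\[
\sum_{1\le n\le2N}\Bigl(\sum_{1\le m\le2M}\rho(mn)\Bigr)^2\ll M^2N\log G,
\]
where the implicit constant depends only on $g$.
\end{lemma}
\begin{proof}
With $h\coloneqq\lceil4M\rceil$, the inner sum is at most $2h\int_0^1\widehat\rho(\alpha)K_h(\alpha n)\,d\alpha$.
As $\widehat\rho\ge0$, Minkowski's inequality reduces the lemma to
\begin{equation}\label{eq:hybrid-goal}
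\int_0^1\widehat\rho(\alpha)P(\alpha)^{1/2}d\alpha\ll(\log G)^{1/2},\qquad
P(\alpha)\coloneqq\frac1{MN}\sum_{1\le n\le2N}\min(M,\|\alpha n\|^{-1}).
\end{equation}
For $1\le R\le G^{1/10}$, let $\mathfrak M(R)$ be the union of the arcs $|\alpha-a/q|\le R/G$ with $q\le R$.
If $\alpha\notin\mathfrak M(R)$, Dirichlet's theorem gives a reduced fraction with
$|\alpha-a/q|\le q^{-2}$ and $R<q\le G/R$. The standard bound
$\ll(N/q+1)(M+q\log2q)$ for the sum in $P$ (see \cite[Chapter~13]{IK}) then yields $P(\alpha)\ll R^{-1}\log G$.

We claim that $\int_{\mathfrak M(R)}\widehat\rho\ll R^{4\kappa}$.
Let $\ell\ge0$ be least with $g^\ell\ge R^2$, so that $2\ell\le L$, and put
$\Phi(\alpha)\coloneqq\prod_{0\le i<\ell}\widehat\nu(g^i\alpha)$.
This is a non-negative trigonometric polynomial of degree less than $g^\ell$, and
\[
\int_0^1\Phi=\nu(0)^\ell\le g^{(\kappa-1)\ell},\qquad
\widehat\rho(\alpha)\le\Phi(\alpha)\cdot G\,\Phi(g^{L-\ell}\alpha).
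\]
Each arc covers at most two periods of the last factor, so the integral of $G\,\Phi(g^{L-\ell}\alpha)$
over it is at most $2g^{\kappa\ell}$. The arcs lie in non-overlapping intervals of length $R^{-2}$.
Hence, by Bernstein's inequality in $L^1$, the maxima of $\Phi$ on the arcs have sum at most
\[
R^2\int_0^1\Phi+\int_0^1|\Phi'|\ll g^{\kappa\ell}.
\]
This proves the claim. Finally, $P\ll1$ and $\int_0^1\widehat\rho=\rho(0)\le G^\kappa$.
A dyadic decomposition therefore bounds the integral in \eqref{eq:hybrid-goal} by
\[
\ll(\log G)^{1/2}\Bigl(\sum_{R=1,2,4,\dots}R^{4\kappa-1/2}+G^{\kappa-1/20}\Bigr)\ll(\log G)^{1/2}.\qedhere
\]
\end{proof}

\section{Exponential sums in several bases}\label{sec:several}

Fix bases $g_1<\dots<g_k$ and numbers $\eta_1,\dots,\eta_k\in(0,1]$.
Let $X$ be large, and let $L_j$ be integers with
\begin{equation}\label{eq:lengths}
X\le G_j\coloneqq g_j^{L_j}\le g_jX.
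\end{equation}
We write $\kappa_j,\delta_j,\rho_j,r_j$ for the objects of Section~\ref{sec:single} attached to $g_j,\eta_j,L_j$,
and $y_j=y_j(n)\coloneqq\rev_{g_j,L_j}(n)$. In this section and the next, we assume that
\begin{equation}\label{eq:separated}
\sum_{j}\kappa_j\le\frac\eps2\qquad\text{and}\qquad\sum_{j>i}\kappa_j\le\frac{\delta_i}2\quad(1\le i\le k).
\end{equation}

\begin{definition}
A \textsl{test function of level $D$} for the base $g$ is a real periodic function $u$, possibly depending on $X$,
such that $c_u$ is supported on the $\beta\in\mathscr F_g$ with $d(\beta)\le D$ and
\[
|c_u(\beta)|\le A\,\tau(d(\beta))^A/d(\beta)
\]
for some $A$ independent of $X$. We put $\langle u\rangle\coloneqq\max_\beta d(\beta)^{1-\eps/2}|c_u(\beta)|$.
\end{definition}

Let $J\subseteq\{1,\dots,k\}$ be non-empty. For $j\in J$, let $u_j$ be a test function of level $D_j\le X$ for $g_j$,
and let $u_j^\sharp$ be the part of its Fourier expansion with $\beta$ being $\eta_j$-active. It is real. Put
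\begin{equation}\label{eq:f}
i\coloneqq\min J,\qquad D\coloneqq\prod_{j\in J}D_j,\qquad
f(n)\coloneqq\prod_{j\in J}\one_{0\le n<G_j}\,u_j^\sharp(y_j(n)).
\end{equation}
Up to the end of Section~\ref{sec:joint}, implicit constants may depend on $\eps$, $A$, the $g_j$ and the $\eta_j$.

\begin{lemma}\label{lem:B}
There is an even function $B\ge0$ of finite support such that $|\widehat f|\le\widehat B$ and
\[
B(0)\ll X^{\eps/2-\delta_i/3}D,\qquad B(n)\ll X^{-\delta_i/3}\rho_i(n)\quad(n\ne0).
\]
\end{lemma}
\begin{proof}
Let $f_j$ be the $j$th factor of $f$, and put $A_X\coloneqq A\max_{d\le X}\tau(d)^A=X^{o(1)}$.
We apply \eqref{eq:majorant} and then, by positivity, extend the sum to all fractions $a/d$ with $d\le D_j$:
\[
|\widehat f_j(\alpha)|\le A_XX^{-\delta_j}\sum_{d\le D_j}\frac1d\sum_{0\le a<d}\sum_n\rho_j(n)\,e\Bigl(\frac{ar_j(n)}d-\alpha n\Bigr)
=\widehat B_j(\alpha),
\]
where
\[
B_j(n)\coloneqq A_XX^{-\delta_j}\rho_j(n)\,\#\{d\le D_j: d\mid r_j(n)\}.
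\]
The transform of a product is the convolution of the transforms, so $B\coloneqq\prod_{j\in J}B_j$ satisfies $|\widehat f|\le\widehat B$.
For $n\neq0$, \eqref{eq:rho} and the divisor bound give $B_j(n)\le X^{-\delta_j+o(1)}\rho_j(n)$.
We use $\rho_j\ll X^{\kappa_j}$ for $j>i$ when $n\ne0$, and for all $j$ when $n=0$.
The assertions then follow from \eqref{eq:separated}.
\end{proof}

\section{The Type I and Type II sum estimates}\label{sec:types}

We keep the notation \eqref{eq:f}.

\begin{lemma}\label{lem:TypeI}
If $MD\ll X^{1-\eps}$, then
\[
\sum_{m\le M}\max_{a,I}\Bigl|\sum_{\substack{n\in I\\ n\equiv a\md m}}f(n)\Bigr|\ll X^{1-\delta_i/4},
\]
where $I$ runs over the subintervals of $[1,2X]$.
\end{lemma}
\begin{proof}
Detect the congruence by additive characters and use Fourier inversion.
By Lemma~\ref{lem:B} and \eqref{eq:Delta}, the inner sum has absolute value at most
\[
\int_0^1\widehat B(\alpha)\,\frac1m\sum_{0\le b<m}\widehat\Delta_{2X}\Bigl(\alpha+\frac bm\Bigr)d\alpha
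=\sum_{n\equiv0\md m}B(n)\Delta_{2X}(n).
\]
The sum over $m$ is therefore
\[
\ll X^{-\delta_i/3}(\log X)\Bigl(X^{\eps/2}MD+\sum_{0<|n|\le2X}\tau(|n|)\rho_i(n)\Bigr).
\]
The divisor bound and \eqref{eq:rho} complete the proof.
\end{proof}

\begin{lemma}\label{lem:TypeII}
If $D\le X^{1/5}$, $M,N\ge X^{1/5}$, $|a_m|,|b_n|\le1$ and $I\subseteq[X,2X]$ is an interval, then
\[
S\coloneqq\sum_{\substack{M<m\le2M,\ N<n\le2N\\ mn\in I}}a_mb_nf(mn)\ll X^{1-\delta_i/4}.
\]
\end{lemma}
\begin{proof}
We may assume $X/4\le MN\le2X$ and $M\le N$, so that $N\gg X^{1/2}$. By the Cauchy--Schwarz inequality,
\[
|S|^2\ll N\sum_{M<m,m'\le2M}\Bigl|\sum_nf(mn)f(m'n)\Bigr|,
\]
where $n$ runs over a subinterval of $(N,2N]$ depending on $m,m'$.
By Lemma~\ref{lem:B} and \eqref{eq:Delta}, the absolute value is at most
\[
\int_0^1\!\!\int_0^1\widehat B(\alpha)\widehat B(\alpha')\widehat\Delta_{2N}(m\alpha+m'\alpha')\,d\alpha\,d\alpha'
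=\sum_n\Delta_{2N}(n)B(mn)B(m'n).
\]
We separate the term $n=0$ and apply Lemma~\ref{lem:hybrid}, in the base $g_i$, to the others. This gives
\[
|S|^2\ll X^{-2\delta_i/3}(\log X)^2M^2N\,(X^\eps D^2+N).
\]
Since $X^\eps D^2\ll N$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:primes}
If $D\le X^{1/5}$, $Q\in\mathbb N$ is fixed and $I\subseteq[X,2X]$ is an interval, then
\[
\sum_{\substack{p\in I\\ p\equiv1\md Q}}f(p)\ll_Q X^{1-\delta_i/5}.
\]
\end{lemma}
\begin{proof}
Since $f\ll X^{1/5+o(1)}$, higher prime powers are negligible. By partial summation, it suffices to treat
$\sum_{n\in I}\Lambda(n)\chi(n)f(n)$ for every such $I$ and every character $\chi$ modulo $Q$.
Apply Vaughan's identity \cite[Chapter~13]{IK} with both parameters $X^{1/5}$.
In the Type I sums the outer variable is $m\le X^{2/5}$. After partial summation and a splitting
into classes modulo $Q$, the inner sums run over progressions of difference $mQ$, and Lemma~\ref{lem:TypeI} applies.
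The rest consists of $O((\log X)^2)$ sums as in Lemma~\ref{lem:TypeII}, with coefficients of size $X^{o(1)}$.
\end{proof}

\section{Joint distribution of digital reverses}\label{sec:joint}

\begin{theorem}\label{thm:joint}
Let $k\in\mathbb N$ and $0<\zeta\le1$. Every infinite set of bases contains $g_1<\dots<g_k$ with the following property.

Let $X$ be large and assume \eqref{eq:lengths}. Let $J\subseteq\{1,\dots,k\}$, and for $j\in J$
let $u_j\ge0$ be a test function of level $D_j$ for $g_j$. Let $Q\in\mathbb N$ be fixed, and let $I\subseteq[1,2X]$
be an interval whose elements are less than $G_j$ for all $j\in J$.
Let $(a_n)$ be supported on the $n\in I$ with $n\equiv1\md Q$, and be given there in one of two ways:
\begin{enumerate}
\item[(i)] $a_n=\sum_{d\mid n}\lambda_d\ge0$, where $|\lambda_d|\le1$, the $\lambda_d$ are supported on
$d\le D_0$ coprime to $Q$, and $D_0\prod_{j\in J}D_j\le X^{1-\eps}$;
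\item[(ii)] $a_n$ is the indicator function of the primes, $I\subseteq[X,2X]$ and $\prod_{j\in J}D_j\le X^{1/5}$.
\end{enumerate}
Then, with $\Sigma\coloneqq\sum_na_n$,
\[
\Bigl|\sum_na_n\prod_{j\in J}u_j(y_j(n))-\Sigma\prod_{j\in J}\E u_j\Bigr|
\le\zeta\,\Sigma\prod_{j\in J}\langle u_j\rangle+O(X^{1-c}),
\]
where $c>0$ and the implicit constant are independent of $X$.
\end{theorem}
\begin{proof}
Put $\zeta'\coloneqq\zeta/(10k)$. Choose $g_1\ge g_0$ in the given set so that $\kappa(g)\le\eps/(2k)$ for all $g\ge g_1$.
Given $g_j$, take $\eta_j\coloneqq\eta(g_j,\eps,\zeta')$ from Lemma~\ref{lem:inactive}.
Then choose $g_{j+1}>g_j$ in the set so that $\kappa(g)\le\delta_j/(2k)$ for all $g\ge g_{j+1}$.
This ensures \eqref{eq:separated}.

By Lemma~\ref{lem:inactive}, we have $|u_j-\E u_j-u_j^\sharp|\le\zeta'\langle u_j\rangle$ everywhere. Hence
\[
u_j^*\coloneqq\E u_j+\zeta'\langle u_j\rangle+u_j^\sharp
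\quad\text{satisfies}\quad 0\le u_j\le u_j^*\le u_j+2\zeta'\langle u_j\rangle,
\]
and so
\begin{equation}\label{eq:telescope}
0\le\prod_{j\in J}u_j^*(y_j)-\prod_{j\in J}u_j(y_j)\le2\zeta'\sum_{l\in J}\langle u_l\rangle\prod_{j\in J\setminus\{l\}}u_j^*(y_j).
\end{equation}
For any $J'\subseteq J$, we expand the product of the $u_j^*$ and apply Lemma~\ref{lem:TypeI} with $M=QD_0$ in case (i),
or Lemma~\ref{lem:primes} in case (ii). This gives
\[
\sum_na_n\prod_{j\in J'}u_j^*(y_j)=\Sigma\prod_{j\in J'}(\E u_j+\zeta'\langle u_j\rangle)+O(X^{1-c}).
\]
We insert this into \eqref{eq:telescope} and use $0\le\E u_j\le\langle u_j\rangle$.
The assertion follows, since $(1+\zeta')^k-1+2k\zeta'(1+\zeta')^{k}\le\zeta$.
\end{proof}

\section{Sieve weights}\label{sec:sieve}

A \textsl{divisor sum of level $D$} is a function $u(y)=\sum_{d\mid y,\,d\le D}\lambda_d$.
We call it \textsl{$V$-regular}, with constant $A$, if $u\ge0$ and
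\[
\E(u(y)\one_{b\mid y})\le AV\tau(b)^A/b\quad\text{for all }b\in\mathbb N.
\]
The coefficient $c_u(\beta)$ depends only on $d=d(\beta)$. Averaging over the $\beta$ with this denominator
and evaluating the Ramanujan sum, we get
\begin{equation}\label{eq:regular}
|c_u(\beta)|=\frac1{\varphi(d)}\Bigl|\sum_{b\mid d}\mu(d/b)\,b\,\E(u(y)\one_{b\mid y})\Bigr|\le\frac{AV\tau(d)^{A+2}}d,
\qquad\langle u\rangle\ll_{A,\eps}V.
\end{equation}
If two divisor sums involve disjoint sets of primes, then by the Chinese remainder theorem
their mean values multiply, and so do their parameters $V$.

For small primes we use the Brun--Hooley sieve \cite{FH}. Let $\mathscr P$ be a set of primes,
put $z_t\coloneqq X^{2^{-t}}$, and let $\omega_t(y)$ count the primes of $\mathscr P\cap[z_{t+1},z_t)$ dividing $y$. Define
\[
\vartheta_t\coloneqq\sum_{0\le l\le2t}(-1)^l\binom{\omega_t}l,\qquad\vartheta_t'\coloneqq\binom{\omega_t}{2t+1},
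\]
and, for integers $1\le T<U$,
\[
\theta_T\coloneqq\prod_{t\ge T}\vartheta_t,\qquad\theta_{T,U}\coloneqq\prod_{T\le t<U}\vartheta_t,\qquad
\xi_T\coloneqq\sum_{t\ge T}\vartheta'_t\prod_{s\ge T,\,s\ne t}\vartheta_s.
\]
These are divisor sums of level $X^{\sigma_T}$, where $\sigma_T\coloneqq\sum_{t\ge T}(2t+1)2^{-t}=(4T+6)2^{-T}$.
The coefficients of $\theta_T$ are $0$ or $\pm1$. Let $S_T(y)$ be $1$ if $y$ has no prime factor in $\mathscr P$ below $z_T$,
and $0$ otherwise. Put $V_T\coloneqq\E S_T$. Note that $\theta_T(y)=1$ whenever $S_T(y)=1$.

\begin{lemma}\label{lem:BH}
There is an absolute constant $T_0$ such that, for $T_0\le T<U$,
\[
\theta_T-\xi_T\le S_T\le\theta_T,\qquad \E\theta_T\le(1+4^{-T})V_T,\qquad\E\xi_T\le4^{-T}V_T.
\]
Moreover, $\theta_T$ and $\xi_T$ are $V_T$-regular, and $\theta_{T,U}$ and $\theta_{T,U}^2$ are $(V_T/V_U)$-regular,
all with absolute constants.
\end{lemma}
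\begin{proof}
The Bonferroni inequalities give $0\le\vartheta_t-\one_{\omega_t=0}\le\vartheta_t'$, and the first assertion follows by telescoping.
Both $\vartheta_t+\vartheta_t'$ and $\vartheta_t^2$ are at most
\[
\Theta_t\coloneqq\one_{\omega_t=0}+2^{\omega_t}\vartheta_t'\le4^{\omega_t}.
\]
By Mertens' theorem, the sum of $1/p$ over $[z_{t+1},z_t)$ is at most an absolute constant $C$.
Hence $v_t\coloneqq\E\one_{\omega_t=0}\gg1$ and, for $t\ge T_0$,
\[
\E\Theta_t\le v_t+\frac{(2C)^{2t+1}\exp(C)}{(2t+1)!}\le(1+8^{-t})v_t.
\]
Thus $\E(\theta_T+\xi_T)\le\prod_{t\ge T}\E\Theta_t\le(1+4^{-T})V_T$. As $\E\theta_T\ge V_T$, this gives both bounds for the means.
If $b>1$ is composed of primes of $\mathscr P\cap[z_{t+1},z_t)$, then
$\E(\Theta_t\one_{b\mid y})\le\exp(3C)\tau(b)^2/b\le v_t\tau(b)^A/b$ with an absolute $A$.
Multiplying over $t$ proves the regularity.
\end{proof}

For large primes we use Iwaniec's half-dimensional sieve.

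\begin{lemma}\label{lem:half}
There is an absolute constant $c_1>0$ with the following property. Fix $T\ge2$, let $X$ be large, put $z\coloneqq X^{1/2-5\eps}$,
and let $P$ be the product of the primes $p\equiv3\md4$ in $[z_T,z)$.
Then there is a divisor sum $H$ of level $X^{1/2-4\eps}$, with coefficients $0,\pm1$ supported on the divisors of $P$, such that
\[
H(y)\le\one_{(y,P)=1}\qquad\text{and}\qquad\E H\ge c_1\eps^{1/2}2^{-T/2}.
\]
\end{lemma}
\begin{proof}
Any set of primes $\equiv3\md4$, with density $1/p$, satisfies the sieve hypothesis of dimension $1/2$ with absolute constants.
By \cite{Iw2} (see also \cite[Chapters~11 and~14]{FI}), Rosser's lower bound weights of level $z^s$, where $1\le s\le3$,
satisfy $H(y)\le\one_{(y,P)=1}$ and
\[
\E H\ge\biggl(\Bigl(\frac{\exp(\gamma)}{\pi s}\Bigr)^{1/2}\int_1^s\frac{dt}{\sqrt{t(t-1)}}+o(1)\biggr)\prod_{p\mid P}\Bigl(1-\frac1p\Bigr)
\]
as $z\to\infty$, where $\gamma$ is Euler's constant. Take $s=(\frac12-4\eps)/(\frac12-5\eps)\ge1+2\eps$.
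The first factor is then $\gg\eps^{1/2}$, and the product is at least $2^{-T/2}$ by Mertens' theorem in progressions.
\end{proof}

\section{Application to reversed primes}\label{sec:application}

Given $g_1,\dots,g_k$ and $\varrho>1$, there are arbitrarily large $Y$ such that
\begin{equation}\label{eq:Dirichlet}
\text{each $g_j$ has a power with even exponent in $(Y/\varrho,\varrho Y)$.}
\end{equation}
Indeed, by Dirichlet's theorem on simultaneous approximation, the numbers $\|\log Y/(2\log g_j)\|$ can be made small together.
In this section, implicit constants are independent of the bases unless we say otherwise,
and $X$ is large in terms of all other parameters.

\subsection{Proof of Theorem~\ref{thm:level}}
Suppose that infinitely many bases are exceptional. Let $k$ be large in terms of $\eps$,
and choose $g_1,\dots,g_k$ among them by Theorem~\ref{thm:joint} with $\zeta=1/k$.
By \eqref{eq:Dirichlet}, there are arbitrarily large $X$, and integers $L_j$, with $X\le G_j\le2X$ for all $j$.
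Let $R_j$ be the left-hand side of \eqref{eq:level} for $g_j$ and $L_j$.

For each modulus $d$ in $R_j$, choose a residue class attaining the maximum.
Let $u_j^+$ be the sum of the indicator functions of the classes with positive error, and $u_j^-$ the sum for the other classes. Put
\[
Z_j(n)\coloneqq\one_{G_j/g_j\le n<G_j}\bigl(u_j^+(y_j)-u_j^-(y_j)-\E(u_j^+-u_j^-)\bigr),
\]
so that $R_j=\sum_pZ_j(p)$. The Fourier coefficients at $\beta$ of $u_j^\pm$ and of $(u_j^++u_j^-)^2$ are bounded by
\[
\sum_{\substack{d(\beta)\mid b\\ p\mid b\,\Rightarrow\,X^\eps\le p\le X}}\frac{\tau(b)^2}b\ll_\eps\frac{\tau(d(\beta))^2}{d(\beta)}.
\]
So these are test functions with $\langle\,\cdot\,\rangle\ll_\eps1$, of levels $(2X)^{1/2-\eps}$ and $(2X)^{1-2\eps}$ respectively.

Let $w$ be the weight $\theta_T$ for the set of all primes, where $T=T(\eps)\ge T_0$ and $\sigma_T\le\eps/2$.
Then $\sum_{n\le2X}w(n)\ll_\eps X/\log X$, and $w(p)=1$ for $p>X^\eps$. By the Cauchy--Schwarz inequality,
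\[
\Bigl(\sum_{p>X^\eps}\sum_jZ_j(p)\Bigr)^2\ll\frac X{\log X}\sum_{i,j}\sum_nw(n)Z_i(n)Z_j(n).
\]
We apply Theorem~\ref{thm:joint}(i) with $J=\{i,j\}$ and $Q=1$.
For $i=j$, we use $Z_j^2\le2(u_j^++u_j^-)^2+O_\eps(1)$, and the sum over $n$ is $\ll_\eps X/\log X$.
For $i\ne j$, the main terms cancel when the product is expanded, and the sum is $\ll_\eps\zeta X/\log X$.
The primes $p\le X^\eps$ contribute $O(X^{1/2})$ to each $R_j$. Hence
\[
\sum_jR_j\ll_\eps k^{1/2}X/\log X.
\]
Each $\pi_{L_j}$ is $\gg X/\log X$, so for large $k$ some $j$ satisfies \eqref{eq:level}.
The same $j$ occurs for arbitrarily large $X$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:simultaneous}}
We run the same argument on the primes whose $k$ reverses have no small prime factor $\equiv3\md4$.

\step{Choice of parameters.}
We make the following choices, in this order.
\begin{itemize}
\item $T_1\ge T_0$ is an absolute constant with $\sigma_{T_1}\le\frac1{10}$.
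\item $\eps$ is a small absolute constant with $11\eps<2^{-T_1}$, specified in Step~4.
\item $T\ge T_1$ satisfies $\sigma_T\le\eps$ and $20\cdot4^{-T}\le c_1\eps^{1/2}2^{-T/2}$.
\item $U$ is a multiple of $4$, large in terms of $m,\eps,T$, and $k\coloneqq2^{3U/4}$.
In particular, $k\sigma_U\le\eps$ and $k4^{-U}\le\frac1{100}$.
\item $\zeta$ is small in terms of $\eps,T,U$.
\item $g_1,\dots,g_k$ are taken from the given infinite set by Theorem~\ref{thm:joint}.
\end{itemize}
Take $Y$ as in \eqref{eq:Dirichlet} with $\varrho\coloneqq1+1/(10g_k)$, and call the powers there $g_j^{L_j-1}$. Put
\[
X\coloneqq\varrho Y,\qquad Q\coloneqq\prod_j(g_j^2-1),\qquad\mathscr N\coloneqq\{X<n\le\varrho X\mid n\equiv1\md Q\}.
\]
Then \eqref{eq:lengths} holds. Since $\varrho^3<1+1/g_j$, every $n\in\mathscr N$ has $L_j$ digits in base $g_j$, beginning with $1,0$.
Hence $y_j=\rev_{g_j}(n)\equiv1\md{g_j^2}$. Since $L_j$ is odd, also $y_j\equiv n\equiv1\md{g_j^2-1}$. Therefore
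\begin{equation}\label{eq:local}
y_j\equiv1\md4\quad\text{and}\quad(y_j,g_j(g_j^2-1))=1\qquad(n\in\mathscr N).
\end{equation}

Let $\Pi$ be the number of primes in $\mathscr N$.
Let $w$ and $w_1$ be the weights $\theta_T$ and $\theta_{T_1}$ for the set of primes not dividing $Q$.
They equal $1$ at the primes of $\mathscr N$. By Lemma~\ref{lem:BH}, Mertens' theorem and the prime number theorem in progressions,
\begin{equation}\label{eq:w}
\sum_{n\in\mathscr N}w(n)\ll2^T\Pi,\qquad\sum_{n\in\mathscr N}w_1(n)\ll\Pi.
\end{equation}
The constants are absolute, because the factor $Q/\varphi(Q)$ occurs on both sides.

When a weight $\theta$, $\xi$ or $S$ is evaluated at $y_j$, its set $\mathscr P$ consists of the primes $\equiv3\md4$
not dividing $g_j(g_j^2-1)$. Let $V^{(j)}$ be the corresponding value of $V_U$, take $H$ and $z$ from Lemma~\ref{lem:half}, and put
\[
W\coloneqq\Pi\prod_jV^{(j)},\qquad h\coloneqq\E H,\qquad
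v\coloneqq\prod_{\substack{z_U\le p<z_T\\ p\equiv3\md4}}\Bigl(1-\frac1p\Bigr)=2^{(T-U)/2}+o(1).
\]
We have $W\gg X(\log X)^{-1-k/2}$, with a constant depending on the bases.

Write $H=H^+-H^-$ according to the signs of the coefficients.
Both parts are at most $\tau((y,P))$, so they are $1$-regular with a constant depending on $T$.
We shall apply Theorem~\ref{thm:joint} to the sequences $w$, $w_1$ and the primes on $\mathscr N$, with each $u_j$ among
\[
\theta_U,\quad\xi_U,\quad\theta_T,\quad\xi_T,\quad\xi_U\theta_{T,U},\quad\theta_U\theta_{T,U}^2,\quad\theta_TH^\pm
\]
and the function $u$ of Step~3. All of these are $V^{(j)}$-regular with a constant depending only on $\eps,T,U$.
By \eqref{eq:regular} and \eqref{eq:w}, we can therefore choose $\zeta$, before the bases, so that
\begin{equation}\label{eq:error}
\text{each application of Theorem~\ref{thm:joint} has an error of at most $8^{-U}W$.}
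\end{equation}

\step{Step 1. Small prime factors.}
Let $\mathscr A$ be the set of primes in $\mathscr N$ with $S_U(y_j)=1$ for all $j$. By Lemma~\ref{lem:BH},
\begin{equation}\label{eq:vector}
\prod_j\theta_U(y_j)-\sum_l\xi_U(y_l)\prod_{j\ne l}\theta_U(y_j)\le\prod_jS_U(y_j)\le\prod_j\theta_U(y_j).
\end{equation}
In this step the product of the levels is at most $X^{2\eps}$, so Theorem~\ref{thm:joint}(ii) applies.
The upper bound in \eqref{eq:vector} gives $\#\mathscr A\le2W$.
We multiply the lower bound by $\theta_{T,U}(y_i)$, which is non-negative with mean at least $v$, and obtain
\begin{equation}\label{eq:mass}
\sum_{p\in\mathscr A}\theta_{T,U}(y_i)\ge(1-2k4^{-U})vW-(k+1)8^{-U}W\ge\tfrac12vW.
\end{equation}
On $\mathscr A$ we have $\theta_{T,U}(y_i)=\theta_T(y_i)\ge S_T(y_i)$. By the choice of $T$,
\begin{equation}\label{eq:excess}
\sum_{p\in\mathscr A}\bigl(\theta_{T,U}(y_i)-S_T(y_i)\bigr)\le\sum_{p\in\mathscr N}\xi_T(y_i)\prod_{j\ne i}\theta_U(y_j)
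\le2\cdot4^{-T}vW\le\tfrac1{10}hvW.
\end{equation}

\step{Step 2. Prime factors up to $z$.}
Put $Z_i\coloneqq\theta_{T,U}(y_i)(H(y_i)-h)$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_{p\in\mathscr A}\sum_iZ_i\Bigr)^2\le2W\sum_{i,l}\Gamma_{il},\qquad
\Gamma_{il}\coloneqq\sum_{n\in\mathscr N}w(n)Z_iZ_l\prod_j\theta_U(y_j).
\]
Since $y_i<X^2$ has at most $2^{T+1}$ prime factors $\ge z_T$, we have $Z_i^2\ll_T\theta_{T,U}(y_i)^2$.
Lemma~\ref{lem:BH} gives $\E\theta_{T,U}^2\ll v$, so Theorem~\ref{thm:joint}(i) and \eqref{eq:w} yield $\Gamma_{ii}\ll_TvW$.

For $i\ne l$, we write
\[
\theta_U(y_i)Z_i=(\theta_TH^+-\theta_TH^--h\theta_T)(y_i),
\]
and likewise for $l$. This function has mean zero, because $\theta_T$ and $H$ involve disjoint sets of primes.
We obtain nine sums, in each of which the product of the levels is at most
\[
X^{\eps}\cdot X^{k\sigma_U}\cdot\bigl(X^\eps X^{1/2-4\eps}\bigr)^2\le X^{1-4\eps}.
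\]
Theorem~\ref{thm:joint}(i) applies, the main terms cancel, and \eqref{eq:error} gives $|\Gamma_{il}|\le9\cdot8^{-U}W$.
Now $k^28^{-U}\le1$, while $kv=2^{T/2+U/4}+o(1)$ is large. Consequently
\begin{equation}\label{eq:Bessel}
\Bigl|\sum_{p\in\mathscr A}\sum_iZ_i\Bigr|\ll_T(kv)^{1/2}W,\quad\text{and so}\quad
\Bigl|\sum_{p\in\mathscr A}\sum_iZ_i\Bigr|\le\tfrac1{10}hkvW
\end{equation}
if $U$ is large enough.

Let $\mathscr A_i$ be the set of $p\in\mathscr A$ for which $y_i$ has no prime factor $\equiv3\md4$ below $z$.
By \eqref{eq:local} and Lemma~\ref{lem:half}, and since $H\le1$, we have on $\mathscr A$
\[
\one_{\mathscr A_i}\ge S_T(y_i)H(y_i)\ge h\,\theta_{T,U}(y_i)+Z_i-\bigl(\theta_{T,U}(y_i)-S_T(y_i)\bigr).
\]
Combining \eqref{eq:mass}, \eqref{eq:excess} and \eqref{eq:Bessel}, we get
\begin{equation}\label{eq:lower}
\sum_i\#\mathscr A_i\ge\tfrac3{10}hkvW\ge\tfrac14c_1\eps^{1/2}2^{U/4}W.
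\end{equation}

\step{Step 3. Two large prime factors.}
Let $p\in\mathscr A_i$ and suppose that $y_i\notin\mathscr S$.
By \eqref{eq:local}, $y_i$ has an even number of prime factors $\equiv3\md4$, counted with multiplicity.
Since $y_i<g_iX<z^3$, it has exactly two. Thus $y_i=\ell qq'$ with primes $q\le q'$, where
\begin{equation}\label{eq:lq}
z\le q\le X^{1/2+\eps},\qquad\ell\le X^{11\eps},\qquad\ell\in\mathscr S,\qquad(\ell,g_i(g_i^2-1))=1.
\end{equation}
Let $\widetilde\theta$ be the weight $\theta_{T_1}$ for the set of \emph{all} primes not dividing $g_i(g_i^2-1)$,
and let $\widetilde V$ be the corresponding value of $V_{T_1}$. Put
\[
u(y)\coloneqq\sum_{\ell q\mid y}\widetilde\theta\Bigl(\frac y{\ell q}\Bigr),
\]
with $\ell$ and the prime $q$ subject to \eqref{eq:lq}. Then $u(y_i)\ge1$, and $u$ is a non-negative divisor sum of level $X^{3/5+12\eps}$.

Let $\mathscr L$ be the product of $(1-1/p)^{-1}$ over the primes $p\equiv1\md4$ up to $X^{11\eps}$ not dividing $g_i(g_i^2-1)$.
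Then $\sum_{\ell\equiv0\md b}1/\ell\le\mathscr L/b$ for every $b$, and $\sum_q1/q\ll\eps$. Also
\[
\mathscr L\widetilde V=V^{(i)}\prod_{\substack{X^{11\eps}<p<z_{T_1}\\ p\equiv1\md4}}\Bigl(1-\frac1p\Bigr)
\prod_{\substack{z_U\le p<z_{T_1}\\ p\equiv3\md4}}\Bigl(1-\frac1p\Bigr)\ll\eps^{1/2}2^{-U/2}V^{(i)}.
\]
Hence $\E u\ll\eps^{3/2}2^{-U/2}V^{(i)}$ with an absolute constant. The inequality
\[
\E(u(y)\one_{b\mid y})\le\sum_{b=b_1b_2b_3}\ \sum_{\ell\equiv0\md{b_1}}\frac1\ell\sum_{q\equiv0\md{b_2}}\frac1q\;\E(\widetilde\theta(y)\one_{b_3\mid y})
\]
and Lemma~\ref{lem:BH} show that $u$ is $V^{(i)}$-regular, as claimed earlier.
We apply Theorem~\ref{thm:joint}(i), the product of the levels being at most $X^{7/10+13\eps}$, and find
\begin{equation}\label{eq:upper}
\#\{p\in\mathscr A_i\mid y_i\notin\mathscr S\}\le\sum_{n\in\mathscr N}w_1(n)u(y_i)\prod_{j\ne i}\theta_U(y_j)
\le C_1\eps^{3/2}2^{-U/2}W,
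\end{equation}
where $C_1$ is absolute.

\step{Step 4. Conclusion.}
We take $\eps\le c_1/(8C_1)$. Summing \eqref{eq:upper} over $i$ and subtracting from \eqref{eq:lower}, we get
\[
\sum_{p\in\mathscr A}\#\{i\mid\rev_{g_i}(p)\in\mathscr S\}\ge\tfrac18c_1\eps^{1/2}2^{U/4}W\ge(2m+1)W
\]
for large $U$. Since $\#\mathscr A\le2W$, the primes with fewer than $m$ such indices contribute at most $2mW$.
So at least $W/k$ primes have $m$ or more, and some set of $m$ indices serves at least $W/(k2^k)$ primes.
The same set occurs for arbitrarily large $X$. As $k$ depends only on $m$,
Theorem~\ref{thm:simultaneous} follows with $x=2X$ and $C=2+k/2$.\qed

\end{document}
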